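\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csw}{\bar{\mathbf{W}}}
\newcommand{\bv}{\bar{v}}

\title{Optimal Liquid Welfare Guarantees in Truthful Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When bidders have budgets, the efficiency of an auction is commonly measured by
its liquid welfare, which counts each bidder's value only up to her budget.
For one divisible good, additive bidders and public budgets, Dobzinski and
Paes Leme gave truthful $2$-approximations to this objective and proved a lower
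bound of $4/3$. Lu and Xiao improved the upper bound to the golden ratio.

We close the gap with a deterministic truthful $4/3$-approximation for any
number of bidders and any budgets. The same ratio holds for all concave
valuations and under any convex packing constraint. It also holds for private
budgets if payments may be randomized.

Two further auctions cover harder settings. For heterogeneous divisible goods
with additive values and public budgets, we give a deterministic
$25/13$-approximation with no large market assumption. For one divisible good,
subadditive valuations and private budgets, we give a deterministic
$3$-approximation. The earlier bounds there were $O(\log^2 n)$ for
deterministic auctions and $34$ for randomized ones.
\end{abstract}

\section{Introduction}

An advertiser buying clicks, or a firm buying spectrum, may value the goods at
far more than it can pay. Such budget constraints change what an auction can
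achieve. With $n$ budgeted players, truthful auctions cannot approximate the
social welfare within a factor below $n$. Pareto efficiency is attainable in
some cases by clinching auctions \cite{DLN,GMP}, but deterministic auctions
cannot guarantee it when budgets are private \cite{DLN}.

Dobzinski and Paes Leme \cite{DPL} therefore proposed the \emph{liquid welfare}
$\csw(x)=\sum_i\min\{v_i(x_i),B_i\}$, where $v_i$ is the valuation of player
$i$ and $B_i$ her budget. Their main theorem concerns one divisible good,
additive valuations and public budgets. It says that the clinching auction is
a $2$-approximation. They obtained the same ratio with a Uniform Price Auction
and showed that no truthful auction beats $4/3$. They attained $4/3$ for two
players with equal budgets, and asked for the right ratio in general.

\subsection*{Beyond the Golden Ratio?}

Lu and Xiao \cite{LX15} lowered the upper bound to $(1+\sqrt5)/2\approx1.618$,
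and we know of no later improvement. They also identified the source of the
loss. At the market clearing price, a player with a high value and a small
budget buys much more than she needs for her value to reach her budget. The
excess adds nothing to the liquid welfare. Their auction gives such a player
less, through a price per unit that grows with the share of the budget spent.

Outside this basic setting the gaps are wider. Under polymatroid constraints
the known ratio is $2$ \cite{Sato,HS}. For concave valuations, even with one
good and public budgets, the best bounds we know of are $O(\log n)$ for
deterministic auctions \cite{DPL} and $34$ for randomized ones \cite{LX15}.

\subsection*{Softening the Budget Cap}

We show that the answer is $4/3$ in all of these settings. For one good and
additive players the auction is easy to state: \emph{run the Uniform Price
Auction of \cite{DPL} with every budget divided by three}.

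In general, we replace the marginal value $v_i'(z)$ of each player by
$\min\{v_i'(z),B_i/(3z)\}$ and run VCG on the result. Running VCG on distorted
valuations is usually not truthful. This distortion is an exception, because
its only effect on a player is a quota on how much she may buy at VCG prices,
and her valuation does not affect the quota. The approximation ratio then
follows from one inequality per player.

With heterogeneous goods we use a logarithmic cap instead. Each player is
charged for her externality partly in money and partly in withheld goods. For
deterministic auctions with private budgets we use a different method: each
player buys at the price at which the demand of the \emph{others} leaves room
for her.

\subsection*{Related Work}

The closest works are \cite{DPL} and \cite{LX15}. The lower bound that makes
our main theorem optimal is that of \cite{DPL}. For additive players, our
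allocation is a market equilibrium with quasi-linear buyers and reduced
budgets. The description of such equilibria by convex programs is due to
Eisenberg and Gale \cite{EG} and Chen, Ye and Zhang \cite{CYZ}. The use of
random payments to deter over-reported budgets is due to Bhattacharya,
Conitzer, Munagala and Xia \cite{BCMX}.

Sato \cite{Sato} proved the ratio $2$ for clinching auctions under polymatroid
constraints. Hirai and Sato \cite{HS} extended it to indivisible goods, and
suggested bringing polymatroid constraints into the unit price auctions of
\cite{DPL,LX15}. Our main theorem does this for divisible goods.

For heterogeneous divisible goods, Lu and Xiao \cite{LX17} gave a constant
approximation under a large market assumption. For $m$ indivisible items and
submodular bidders, Fotakis, Lotidis and Podimata \cite{FLP} gave a universally
truthful $O(\log m)$-approximation. Our auction for heterogeneous goods builds
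on the Partial Allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG},
which uses no money. Its objective is a weighted form of the smoothed Nash
welfare used by Fain, Munagala and Shah \cite{FMS}.

For private budgets, the constant approximations of \cite{LX15} and of Eden,
Feldman and Vardi \cite{EFV} use random sampling. The deterministic auction of
\cite{DPL} follows Bartal, Gonen and Nisan \cite{BGN} in quoting each player
prices computed from the other reports, and so does ours. We move prices one
player at a time, as is common in clock auctions \cite{MS}.

A separate line of work studies equilibria of non-truthful auctions against
the same benchmark. It begins with Syrgkanis and Tardos \cite{ST}. See Kroll,
Sch\"afer and Tsikiridis \cite{KST} for recent tight bounds.

\subsection*{Summary of Our Results}

The table compares our ratios with the best earlier ones known to us. All
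goods are divisible. A star marks a bound for one good that is attained by a
randomized, universally truthful auction. Our other bounds in the table are
deterministic.

\begin{center}\small
\begin{tabular}{llll}
\hline
Setting & Budgets & Earlier & This paper\\
\hline
one good, additive & public & $1.618$ \cite{LX15}
  & $4/3$ (Thm.~\ref{thm:main})\\
one good, concave & public & $O(\log n)$ \cite{DPL}, $34^\star$ \cite{LX15}
  & $4/3$ (Thm.~\ref{thm:main})\\
polymatroids, additive & public & $2$ \cite{Sato}
  & $4/3$ (Thm.~\ref{thm:main})\\
many goods, additive & public & $O(1)$ in large markets \cite{LX17}
  & $25/13$ (Thm.~\ref{thm:multi})\\
one good, subadditive & private & $O(\log^2 n)$ \cite{DPL}, $34^\star$ \cite{LX15}
  & $3$ (Thm.~\ref{thm:sub})\\
one good, monotone & private & $34^\star$ \cite{LX15}
  & $(4+\epsilon)^\star$ (Thm.~\ref{thm:mono})\\
\hline
\end{tabular}
\end{center}

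The first three ratios are optimal. The first four extend to private budgets
if truthfulness and individual rationality are required only in expectation
(Corollaries \ref{cor:private} and \ref{cor:multi-private}).

We do not know whether the last three ratios are optimal. In particular, can a
deterministic auction reach $4/3$ with private budgets? Can $4/3$ be reached
with heterogeneous goods?

\section{Preliminaries}

\subsection{Environments and auctions}

There are $n$ players and a set $X$ of allocations $x=(x_1,\dots,x_n)$. Player
$i$ has a budget $B_i\in(0,\infty)$ and a non-decreasing valuation $v_i$ with
$v_i(0)=0$. If she receives $x_i$ and pays $\pi_i$, her utility is
$v_i(x_i)-\pi_i$ when $\pi_i\le B_i$, and $-\infty$ otherwise.

A \emph{convex packing set} is a non-empty compact convex set $X$ of
non-negative vectors such that $0\le y\le x\in X$ implies $y\in X$. We study
three environments.

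\begin{enumerate}
\item \emph{Convex environments with concave bidders.} Here $X\subseteq\R_+^n$
is a convex packing set and each $v_i:\R_+\to\R_+$ is continuous and concave.
Examples are polymatroids and one divisible good,
$X=\{x\ge0:\sum_ix_i\le1\}$. A player is \emph{additive} if
$v_i(z)=v_i\cdot z$ for a number $v_i$.

\item \emph{Heterogeneous goods with additive bidders.} Here
$X\subseteq(\R_+^m)^n$ is a convex packing set and
$v_i(x_i)=\sum_{k=1}^m v_{ik}x_{ik}$, with all $v_{ik}\ge0$ private.

\item \emph{One divisible good with monotone bidders.} Here each
$v_i:[0,1]\to\R_+$ is only assumed right-continuous, so that a most preferred
quantity exists at every price. It is \emph{subadditive} if
$v_i(y+z)\le v_i(y)+v_i(z)$ whenever $y+z\le1$.
\end{enumerate}

An auction maps reports to an allocation and to non-negative payments within
the budgets. With public budgets the players report valuations. With private
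budgets they report budgets as well. An auction is \emph{truthful} if honest
reporting is a dominant strategy, and \emph{individually rational} if honest
players have non-negative utility. A randomized auction is \emph{universally
truthful} if it is a distribution over truthful deterministic auctions. It is
\emph{truthful in expectation} if honest reporting maximizes expected utility.
Budgets are hard constraints also in that case: any positive probability of
exceeding one's budget gives expected utility $-\infty$.

\subsection{The liquid welfare and VCG}

Write $\bv_i(x_i)=\min\{v_i(x_i),B_i\}$.

\begin{defn}[Liquid Welfare \cite{DPL}]
The liquid welfare of $x\in X$ is $\csw(x)=\sum_i\bv_i(x_i)$. We denote its
maximum by $\csw^*$ and a maximizer by $x^*$. An auction is a
$\gamma$-approximation if on every input its (expected) liquid welfare is at
least $\csw^*/\gamma$.
\end{defn}

As observed in \cite{DPL}, one cannot simply run VCG on the functions $\bv_i$.
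Take one good and two additive players with $B_1=B_2=1$ and $v_2=1$. For
$v_1>1$ the optimum gives player $1$ the amount $1/v_1$. This decreases with
$v_1$, so no payments make the rule truthful.

\section{A $4/3$-Approximation: The Soft-Cap Auction}\label{sec:main}

In this section we consider convex environments with concave bidders and
public budgets. A prime denotes the right derivative, which may be $+\infty$ at
$0$. We read $b/0$ as $+\infty$ for $b>0$.

\begin{defn}[Soft-Cap Auction]\label{def:softcap}
For each player let $b_i=B_i/3$ and
\[
F_i(z)=\int_0^z\min\Big\{v_i'(t),\frac{b_i}{t}\Big\}\,dt .
\]
Choose any $x\in X$ that maximizes $\sum_iF_i(x_i)$. Charge player $i$
\[
\pi_i=\max_{y\in X}\sum_{j\ne i}F_j(y_j)-\sum_{j\ne i}F_j(x_j).
\]
\end{defn}

The integrand is non-negative, non-increasing and at most $v_i'$. So $F_i$ is
finite, continuous, non-decreasing and concave, and the auction solves $n+1$
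convex programs. Each one-sided derivative of $F_i$ at $z$ is the minimum of
$b_i/z$ and the corresponding one-sided derivative of $v_i$. Since the $F_i$
are non-decreasing, for one good we may break ties so that all of it is sold.

\begin{example}
For one good and additive players with positive values, the optimality
conditions give a price $p>0$ such that $x_i=b_i/p$ if $v_i>p$, $x_i=0$ if
$v_i<p$, and $x_i\le b_i/p$ if $v_i=p$. This is the allocation of the Uniform
Price Auction for the budgets $B_i/3$.

Let $v=(1,\alpha)$ and $B=(3,1)$ with $\alpha\ge3$, so that
$\csw^*=2-1/\alpha$. With the true budgets, the Uniform Price Auction gives
everything to player $2$, for a liquid welfare of $1$. The Soft-Cap Auction
allocates $(\frac23,\frac13)$, for a liquid welfare of $\frac53$. Player $2$
pays $\frac13$ and would gladly buy more from player $1$. So, unlike the
clinching auction, our auction is not Pareto efficient.
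\end{example}

We first describe the auction as one player sees it. Fix $i$ and the reports
of the others. Let $m_i=\max_{y\in X}y_i$. If $m_i=0$, player $i$ always gets
nothing and pays nothing, so assume $m_i>0$. For $z\in[0,m_i]$ define
\[
H_i(z)=\max\Big\{\sum_{j\ne i}F_j(y_j): y\in X,\ y_i=z\Big\},
\qquad P_i(z)=H_i(0)-H_i(z).
\]
The function $H_i$ is concave because $X$ is convex, and non-increasing because
$X$ is a packing set. It is upper semicontinuous by compactness and hence,
being concave on an interval, continuous. So $P_i$ is continuous, convex and
non-decreasing, with $P_i(0)=0$. By Definition \ref{def:softcap},
\begin{equation}\label{eq:view}
x_i\text{ maximizes }F_i-P_i\text{ on }[0,m_i],\qquad\text{and}\qquad
\pi_i=P_i(x_i).
\end{equation}

\begin{defn}[Quota]
The quota $c_i$ of player $i$ is the maximizer of $b_i\ln z-P_i(z)$ on
$(0,m_i]$.
\end{defn}

The maximizer exists and is unique, since the function is continuous, strictly
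concave, and tends to $-\infty$ at $0$. Neither $P_i$ nor $c_i$ depends on the
valuation that player $i$ reports.

\begin{lemma}[Truthfulness]\label{lem:truth}
If player $i$ reports $v_i$, then $x_i\le c_i$ and $x_i$ maximizes $v_i-P_i$ on
$[0,c_i]$. Hence the auction is truthful and individually rational.
\end{lemma}

\begin{proof}
We drop the index $i$. If $x>c$, then
\[
F(x)-F(c)\le b\ln(x/c)<P(x)-P(c),
\]
by the definitions of $F$ and $c$. This contradicts \eqref{eq:view}, so
$x\le c$.

For $z<x$, the definition of $F$ and \eqref{eq:view} give
$v(x)-v(z)\ge F(x)-F(z)\ge P(x)-P(z)$. So no smaller quantity is better than
$x$. If $x=c$ we are done.

If $x<c$, then \eqref{eq:view} gives $\min\{v'(x),b/x\}\le P'(x)$. We also have
$P'(x)<b/x$. For $x=0$ this holds because $P'(0)$ is finite. For $x>0$ it holds
because the concave function $b\ln z-P(z)$ is strictly larger at $c$ than at
$x$. Therefore $v'(x)\le P'(x)$. As $v-P$ is concave, no larger quantity is
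better than $x$.

Every report thus leads to some quantity $z\in[0,c]$ at the price $P(z)$, and
the honest report leads to a best such quantity. The option $z=0$ has utility
$0$. All of these options are affordable by the next lemma.
\end{proof}

\begin{lemma}[Budget feasibility]\label{lem:budget}
$P_i(z)\le B_i/3$ for all $z\in[0,c_i]$.
\end{lemma}

\begin{proof}
For $\theta\in(0,1)$, convexity of $P_i$ and the definition of $c_i$ give
\[
(1-\theta)P_i(c_i)\le P_i(c_i)-P_i(\theta c_i)\le b_i\ln(1/\theta).
\]
Divide by $1-\theta$ and let $\theta\uparrow1$ to get $P_i(c_i)\le b_i$. The
claim follows since $P_i$ is non-decreasing.
\end{proof}

We turn to the approximation ratio. For $z,z^*\ge0$, let
\[
D_i(z,z^*)=\lim_{t\downarrow0}\frac{F_i(z+t(z^*-z))-F_i(z)}{t}.
\]
By concavity the limit exists in $(-\infty,+\infty]$.

\begin{lemma}\label{lem:key}
For all $z,z^*\ge0$ we have $\bv_i(z^*)\le\frac43\bv_i(z)+D_i(z,z^*)$.
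\end{lemma}

\begin{proof}
We drop the index $i$ and write $D=D(z,z^*)$ and $y=v(z)$. The claim is clear
if $z^*=z$ or $D=+\infty$, so assume neither holds. Let $s$ be the one-sided
derivative of $v$ at $z$ on the side of $z^*$, and let $p=\min\{s,b/z\}$. Then
\[
D=p\,(z^*-z)\qquad\text{and}\qquad v(z^*)\le y+s\,(z^*-z).
\]

\emph{Case I: $y\ge B$.} Then $D\ge-pz\ge-B/3$, so
$\frac43\bv(z)+D\ge B\ge\bv(z^*)$.

\emph{Case II: $y<B$ and $p=s$.} Then $\bv(z^*)\le v(z^*)\le y+D=\bv(z)+D$.

\emph{Case III: $y<B$ and $p=b/z<s$.} Here $z>0$. Concavity and $v(0)=0$ give
$s\le y/z$. So $y>0$, and $\theta=p/s$ satisfies $b/y\le\theta<1$. A minimum is
at most a weighted average, so
\begin{align*}
\bv(z^*)&\le(1-\theta)B+\theta\big(y+s(z^*-z)\big)=B-\theta(B-y)+D\\
&\le B-\frac{B}{3y}(B-y)+D=\frac43y-\frac{(2y-B)^2}{3y}+D
\le\frac43\bv(z)+D.\qedhere
\end{align*}
\end{proof}

Our main theorem follows by summing this inequality over the players.

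\begin{theorem}\label{thm:main}
In every convex environment with concave bidders and public budgets, the
Soft-Cap Auction is truthful and individually rational, respects the budgets,
and satisfies $\csw(x)\ge\frac34\csw^*$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:truth} and \ref{lem:budget}, only the ratio remains. For
$t\in[0,1]$ the point $x+t(x^*-x)$ lies in $X$. Since $x$ maximizes $\sum_iF_i$
over $X$, we get $\sum_iD_i(x_i,x_i^*)\le0$. By Lemma \ref{lem:key},
\[
\csw^*=\sum_i\bv_i(x_i^*)\le\frac43\sum_i\bv_i(x_i)+\sum_iD_i(x_i,x_i^*)
\le\frac43\csw(x).\qedhere
\]
\end{proof}

\subsection{Private Budgets with Randomized Payments}

A player's budget affects her quota but not her prices. She may therefore want
to overstate it, but never to understate it. Following \cite{BCMX}, we deter
overstatement by sometimes collecting the whole reported budget.

\begin{corollary}\label{cor:private}
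Run the Soft-Cap Auction on the reported valuations and the reported budgets
$\hat B_i$. Instead of $\pi_i$, charge $\hat B_i$ with probability
$\pi_i/\hat B_i$ and nothing otherwise. With private budgets, this auction is
truthful and individually rational in expectation. Under honest reports it
always respects the budgets and always satisfies $\csw(x)\ge\frac34\csw^*$.
\end{corollary}

The proof is in Appendix \ref{app}. A realized payment may exceed the player's
value. Section \ref{sec:private} gives auctions for private budgets without
this drawback.

\section{The Matching Lower Bound}

Theorem \ref{thm:main} is optimal by \cite[Theorem 5.1]{DPL}. We repeat the
argument of that paper with expected allocations, so that it covers Corollary
\ref{cor:private} too.

\begin{theorem}[Dobzinski and Paes Leme \cite{DPL}]
For one divisible good, $n\ge2$ additive players and public budgets, no auction
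that is truthful in expectation is a $\gamma$-approximation with $\gamma<4/3$.
\end{theorem}

\begin{proof}
Let $B_1=B_2=1$, and let all other players have value $0$. At the values
$(\alpha,\alpha)$ with $\alpha>1$, one of the two players, say player $1$, gets
at most $\frac12$ in expectation. Adding her incentive constraints for the
values $1$ and $\alpha$ shows that she gets no more in expectation at
$(1,\alpha)$. There the expected liquid welfare is at most $\frac32$, while
$\csw^*=2-1/\alpha$. Let $\alpha\to\infty$.
\end{proof}

\begin{corollary}
For one divisible good, public budgets and every $n\ge2$, the best ratio of a
truthful auction is exactly $4/3$. This holds for additive and for concave
bidders, with or without randomization.
\end{corollary}

\section{A $25/13$-Approximation for Heterogeneous Goods}

Lemma \ref{lem:truth} relies on each player receiving a single quantity. With
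several goods, a player may misreport in order to change the composition of her
bundle. Cole, Gkatzelis and Goel \cite{CGG} prevent this, in a setting without
money, by withholding part of each bundle. We combine their idea with a
payment.

\begin{defn}[Withhold-and-Charge]
Let $b_i=\frac23B_i$ and $f_i(y)=b_i\ln(1+y/b_i)$. Choose $z\in X$ that
maximizes $\Phi(z)=\sum_if_i(v_i(z_i))$. For each player let
\[
M_i=\max_{w\in X}\sum_{j\ne i}f_j(v_j(w_j)),\qquad
E_i(z)=M_i-\sum_{j\ne i}f_j(v_j(z_j)),\qquad
a_i=e^{-E_i(z)/b_i}.
\]
Allocate $x_i=a_iz_i$ and charge $\pi_i=(1-a_i)b_i$.
\end{defn}

Since $E_i(z)\ge0$, we have $a_i\in(0,1]$. So $x\in X$ and $0\le\pi_i<B_i$.

\begin{lemma}[Truthfulness]\label{lem:multi-truth}
With public budgets, Withhold-and-Charge is truthful and individually rational.
\end{lemma}

\begin{proof}
Fix the reports of the others, and define $\Phi$ using the true valuation
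$v_i$. If the report of player $i$ makes the auction choose $z$, her utility is
\begin{equation}\label{eq:util}
\big(b_i+v_i(z_i)\big)e^{-E_i(z)/b_i}-b_i
=b_i\Big(e^{(\Phi(z)-M_i)/b_i}-1\Big).
\end{equation}
Her report does not affect $M_i$, and the honest report maximizes $\Phi(z)$.
Since $f_i\ge0$, this maximum is at least $M_i$, so her utility is then
non-negative.
\end{proof}

Next we show that not too much is withheld. Let $y_i=v_i(z_i)$ and
$s_i=y_i/(b_i+y_i)\in[0,1)$. Then $f_i'(y_i)=1-s_i$ and $(1-s_i)y_i=s_ib_i$. The
first-order condition for $z$ therefore reads
\begin{equation}\label{eq:foc}
\sum_j(1-s_j)\,v_j(w_j)\le\sum_js_jb_j\qquad\text{for all }w\in X.
\end{equation}

\begin{lemma}\label{lem:withheld}
Let $h(s)=se^{-s}/(1-s)$. Then $v_i(x_i)\ge b_i\,h(s_i)$ for every player $i$.
\end{lemma}

\begin{proof}
Let $w$ attain $M_i$. By concavity of the $f_j$ and by \eqref{eq:foc},
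\[
E_i(z)\le\sum_{j\ne i}(1-s_j)\big(v_j(w_j)-y_j\big)
\le\sum_js_jb_j-\sum_{j\ne i}s_jb_j=s_ib_i .
\]
So $a_i\ge e^{-s_i}$. The claim follows from $v_i(x_i)=a_iy_i$ and
$y_i=b_is_i/(1-s_i)$.
\end{proof}

\begin{theorem}\label{thm:multi}
For heterogeneous goods with additive bidders and public budgets,
Withhold-and-Charge is a truthful and individually rational
$\frac{25}{13}$-approximation.
\end{theorem}

\begin{proof}
For all $\theta,y\ge0$ we have $\min\{y,B\}\le\theta y+\max\{0,1-\theta\}B$.
Apply this to $\bv_i(x_i^*)$ with $\theta=\frac{18}{13}(1-s_i)$, sum over $i$,
and use \eqref{eq:foc} with $w=x^*$:
\[
\csw^*\le\sum_iB_i\Big(\frac{12s_i}{13}+\max\Big\{0,\frac{18s_i-5}{13}\Big\}\Big)
=\frac1{13}\sum_iB_i\max\{12s_i,\,30s_i-5\}.
\]
By Lemma \ref{lem:withheld}, $\csw(x)\ge\sum_iB_i\min\{1,\frac23h(s_i)\}$. It is
thus enough to show that
\[
\max\{12s,\,30s-5\}\le\min\{25,\tfrac{50}3h(s)\}\qquad\text{for }s\in[0,1).
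\]
The left side is at most $25$. Since $e^{-s}\ge1-s$, we have $h(s)\ge s$, so
$12s\le\frac{50}3h(s)$. Finally, $h(s)=s\exp(\sum_{k\ge2}s^k/k)$ has
non-negative Taylor coefficients, so it is convex on $[0,1)$. Its tangent at
$\frac12$ gives $h(s)\ge e^{-1/2}(3s-\frac12)$. Hence
$30s-5\le10\sqrt e\,h(s)\le\frac{50}3h(s)$, because $e<\frac{25}{9}$.
\end{proof}

\begin{corollary}\label{cor:multi-private}
With payments randomized as in Corollary \ref{cor:private},
Withhold-and-Charge is truthful and individually rational in expectation for
private budgets, and has the same approximation ratio.
\end{corollary}

The proof is in Appendix \ref{app}.

\subsection*{Extension to Combinatorial Auctions}

Suppose that the items are indivisible and that the valuations over bundles are
arbitrary. Let $x_{iS}$ be the probability that player $i$ gets the non-empty
bundle $S$, and let $X$ be the set of vectors that arise from lotteries over
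allocations. This is a convex packing set, since any bundle can be discarded
with any probability, and expected values are linear in $x$. Theorem
\ref{thm:multi} thus gives an auction that is truthful and individually
rational in expectation, and whose random allocation $(S_1,\dots,S_n)$
satisfies
\[
\sum_i\min\{\mathbb{E}[v_i(S_i)],B_i\}\ge\tfrac{13}{25}\,\csw^*.
\]
Here the cap is applied after the expectation. This \emph{ex ante} measure is
also the one used in \cite{KST}. We claim no bound on the expectation of the
capped values, and no polynomial running time, so this extension does not
subsume \cite{FLP}.

\section{A $3$-Approximation for Subadditive Players with Private Budgets}
\label{sec:private}

We return to one divisible good, now with monotone bidders and private budgets,
and look for a deterministic auction. It has two parameters. The first is a
step $r>1$. The second is the set $A$ of quantities on offer: either
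$A=[0,\kappa]$ with $0<\kappa<1$, or $A=\{0,1\}$, in which case we put
$\kappa=1$.

The \emph{demand} $d_i(p)$ at a price $p\ge0$ is the smallest maximizer of
$v_i(z)-pz$ over $\{z\in A:pz\le B_i\}$. It exists because a non-decreasing
right-continuous function is upper semicontinuous. We need the following facts,
which are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:demand}
\begin{enumerate}
\item[(a)] The function $d_i$ is non-increasing, and $d_i(p)\to d_i(0)$ as
$p\downarrow0$.
\item[(b)] Let $d=d_i(p)$ and $z\in A$. Then $pd\le\bv_i(d)$ and
$\bv_i(z)-pz\le\bv_i(d)$. If $v_i(d)<B_i$, then moreover
$\bv_i(z)-pz\le\bv_i(d)-pd$.
\end{enumerate}
\end{lemma}

\begin{defn}[Wait-for-Room]
At time $t\in\Z$, player $j\in\{1,\dots,n\}$ has the price
$p_j(t)=r^{\lfloor(t+j)/n\rfloor}$. Put $p_j(-\infty)=0$ and write
$d_j[t]=d_j(p_j(t))$. For each player $i$ let
\[
T_i=\inf\Big\{t\in\Z:\sum_{j\ne i}d_j[t]\le1-\kappa\Big\}.
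\]
Allocate $x_i=d_i[T_i]$ and charge $\pi_i=p_i(T_i)\,x_i$.
\end{defn}

At each step exactly one price moves. It is multiplied by $r$, and afterwards no
other price exceeds it. At any time all prices are within a factor $r$ of each
other. Since $d_j(p)\le B_j/p$ and $d_j(p)\in A$, the total demand is at most
$1-\kappa$ for large $t$. So $T_i\in\Z\cup\{-\infty\}$.

\begin{lemma}\label{lem:wait-truth}
Wait-for-Room allocates at most one unit. It is truthful and individually
rational with private budgets.
\end{lemma}

\begin{proof}
Let $i$ be a player with the smallest $T_i$. Demands are non-increasing, so
$\sum_{j\ne i}x_j\le\sum_{j\ne i}d_j[T_i]\le1-\kappa$. If $T_i=-\infty$, the
last inequality uses the limit in Lemma \ref{lem:demand}(a). Since
$x_i\le\kappa$, the total is at most $1$.

The report of a player does not affect her price per unit. Every report gives
her some quantity in $A$ at that price, and the honest report gives her a best
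affordable one. The quantity $0$ is always affordable.
\end{proof}

The next lemma is the reason for moving one price at a time. The player whose
price increase ends the excess demand does not herself face that increase.

\begin{lemma}\label{lem:last}
If there is a time $t\in\Z$ with $\sum_jd_j[t]>1-\kappa$, let $\tau$ be the last
one. Otherwise let $\tau=-\infty$. Put $q_i=p_i(\tau)$. Then $x_i\ge d_i(q_i)$
for all $i$, and
\[
(1-\kappa)\max_iq_i\le r\sum_iq_i\,d_i(q_i).
\]
\end{lemma}

\begin{proof}
If $\tau=-\infty$, then all $T_i=-\infty$ and all $q_i=0$, and both claims hold.
Otherwise the total demand at time $\tau+1$ is at most $1-\kappa$, so
$T_i\le\tau+1$ for all $i$. Let $k$ be the player whose price moves between
$\tau$ and $\tau+1$. For $i\ne k$ we have $p_i(T_i)\le p_i(\tau+1)=q_i$. For
player $k$,
\[
\sum_{j\ne k}d_j[\tau]=\sum_{j\ne k}d_j[\tau+1]\le1-\kappa,
\]
so $T_k\le\tau$ and $p_k(T_k)\le q_k$. This gives the first claim. The second
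follows from $\sum_id_i(q_i)>1-\kappa$ and $rq_i\ge\max_jq_j$.
\end{proof}

\begin{theorem}\label{thm:sub}
For subadditive bidders with private budgets, Wait-for-Room with
$A=[0,\frac13]$ and $r=\frac43$ is a deterministic truthful $3$-approximation.
For concave bidders and any $\epsilon>0$, other parameters give the ratio
$\frac{3+\sqrt5}2+\epsilon$.
\end{theorem}

\begin{proof}
Let $A=[0,\kappa]$ and $\rho=r/(1-\kappa)$. The only property of the valuations
that we use is
\begin{equation}\label{eq:scale}
\bv_i(\kappa z)\ge\kappa\,\bv_i(z)\qquad\text{for all }z\in[0,1].
\end{equation}
It holds for subadditive valuations when $\kappa=\frac13$, and for concave
valuations for every $\kappa$. Take $q$ from Lemma \ref{lem:last} and write
$d_i=d_i(q_i)$. Then $\sum_iq_ix_i^*\le\max_iq_i\le\rho\sum_iq_id_i$, so
\[
\csw^*\le\sum_i\big(\bv_i(x_i^*)-q_ix_i^*+\rho\,q_id_i\big).
\]
We bound the term of player $i$.

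\emph{Case I: $v_i(d_i)\ge B_i$.} Since $q_id_i\le B_i$, the term is at most
$(1+\rho)B_i=(1+\rho)\bv_i(d_i)$.

\emph{Case II: $v_i(d_i)<B_i$.} By \eqref{eq:scale} and Lemma
\ref{lem:demand}(b) with $z=\kappa x_i^*$,
\[
\bv_i(x_i^*)-q_ix_i^*\le\tfrac1\kappa\big(\bv_i(\kappa x_i^*)-q_i\kappa x_i^*\big)
\le\tfrac1\kappa\big(\bv_i(d_i)-q_id_i\big).
\]
Since $0\le q_id_i\le\bv_i(d_i)$, the term is at most
$\max\{1/\kappa,\rho\}\,\bv_i(d_i)$.

As $x_i\ge d_i$, we conclude that $\csw^*\le\max\{1/\kappa,1+\rho\}\,\csw(x)$.
For $\kappa=\frac13$ and $r=\frac43$, both numbers equal $3$. For
$\kappa=\frac{3-\sqrt5}2$, the first equals $\frac{3+\sqrt5}2$ and the second
tends to it as $r\downarrow1$.
\end{proof}

\begin{example}
The factor $3$ is tight for this auction. If one player is additive with
$v_1=B_1=1$ and the others have value $0$, she receives $\frac13$, while
$\csw^*=1$.
\end{example}

\subsection*{Extension to Arbitrary Monotone Valuations}

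Without subadditivity, a player may have no use for less than the whole good.
Like Lu and Xiao \cite{LX15}, we then sometimes sell the good in one piece. They
pointed out that a Vickrey auction on the numbers $\bv_i(1)$ is not truthful
when there are ties. Wait-for-Room with $A=\{0,1\}$ avoids this problem.

\begin{theorem}\label{thm:mono}
Run Wait-for-Room with $A=[0,\frac12]$ with probability $\frac{1+2r}{1+3r}$, and
with $A=\{0,1\}$ otherwise. For monotone bidders with private budgets, this is
a universally truthful $(1+3r)$-approximation. With $r=1+\epsilon/3$ the ratio
is $4+\epsilon$.
\end{theorem}

\begin{proof}
Truthfulness follows from Lemma \ref{lem:wait-truth}. Let $x$ and $x'$ be the
allocations for $A=[0,\frac12]$ and $A=\{0,1\}$, and let $V=\max_i\bv_i(1)$. We
may assume $V>0$. Put $z_i=x_i^*$ if $x_i^*\le\frac12$, and $z_i=0$ otherwise.
At most one player has $x_i^*>\frac12$, so $\csw^*\le V+\csw(z)$.

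In the first auction, Lemma \ref{lem:last} and Lemma \ref{lem:demand}(b) give
\[
\csw(z)\le\sum_i\big(\bv_i(z_i)-q_iz_i+2r\,q_id_i(q_i)\big)\le(1+2r)\,\csw(x).
\]

In the second auction, some player demands the good at low enough positive
prices, because $V>0$. So $\tau$ is finite. Let $k$ be a player with
$d_k[\tau]=1$. By Lemma \ref{lem:last} she gets the good, so
$\csw(x')\ge\bv_k(1)\ge p_k(\tau)$. At time $\tau+1$ all demands are zero. Hence
it is the price of $k$ that moved, and every player $j$ has
$\bv_j(1)\le p_j(\tau+1)\le r\,p_k(\tau)$. Thus $V\le r\,\csw(x')$.

Together, $\csw^*\le(1+2r)\csw(x)+r\,\csw(x')$. The right side is $1+3r$ times
the expected liquid welfare.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Corollary \ref{cor:private}]
Fix the reports of the others, and with them the function $P=P_i$. Let $c(B)$
be the quota of player $i$ when she reports the budget $B$. The quota is
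non-decreasing in $B$. Indeed, suppose $\hat B<B$ and $\hat c=c(\hat B)>c=c(B)$.
Optimality of $c$ and of $\hat c$ gives
\[
\tfrac{B}{3}\ln(\hat c/c)\le P(\hat c)-P(c)\le\tfrac{\hat B}3\ln(\hat c/c),
\]
a contradiction.

By Lemma \ref{lem:truth}, the honest report has expected utility
$\max\{v_i(z)-P(z):0\le z\le c(B_i)\}\ge0$. Consider any other report, with
budget $\hat B$. It yields some quantity $z\le c(\hat B)$ for the expected
payment $P(z)$, so it can be profitable only if $z>c(B_i)$. In that case
$\hat B>B_i$. Also $P(z)>0$, since otherwise
$\frac{B_i}{3}\ln z-P(z)$ would exceed its value at $c(B_i)$. The player is then
charged $\hat B>B_i$ with positive probability, and her expected utility is
$-\infty$.

The allocation is that of the Soft-Cap Auction, so the ratio follows from
Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi-private}]
Fix the reports of the others, and with them the function $E_i$. Suppose that
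player $i$ reports some valuation and the budget $\hat B$, and that the auction
chooses $z$. Write $\hat b=\frac23\hat B$, $b=\frac23B_i$, $y=v_i(z_i)$,
$E=E_i(z)$, and
\[
u(\beta)=(\beta+y)e^{-E/\beta}-\beta .
\]
Her expected utility is $u(\hat b)$ or $-\infty$. By \eqref{eq:util} and the
proof of Lemma \ref{lem:multi-truth}, the honest report gives her at least
$\max\{0,u(b)\}$.

Suppose $\hat B>B_i$. If $E>0$, she is charged $\hat B$ with positive
probability and gets $-\infty$. If $E=0$, then $u(\hat b)=y=u(b)$.

Suppose $\hat B\le B_i$. We may assume $\hat u=u(\hat b)\ge0$. Both
$\beta(e^{E/\beta}-1)$ and $\hat u\,e^{E/\beta}$ are non-increasing in
$\beta>0$, so
\[
y=\hat b\,(e^{E/\hat b}-1)+\hat u\,e^{E/\hat b}\ge b\,(e^{E/b}-1)+\hat u\,e^{E/b}.
\]
This rearranges to $u(b)\ge\hat u$. So no misreport is profitable. The
allocation rule is unchanged, and the ratio follows from Theorem
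\ref{thm:multi}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:demand}]
(a) Let $0\le p<p'$, $z=d_i(p)$ and $z'=d_i(p')$. If $z'>z$, then both
quantities are affordable at both prices. Optimality of $z'$ gives
$v_i(z')-v_i(z)\ge p'(z'-z)>p(z'-z)$, which contradicts optimality of $z$. So
$d_i$ is non-increasing.

It follows that $z_0=\lim_{p\downarrow0}d_i(p)$ exists, lies in $A$, and is at
most $d_i(0)$. For $0<p\le B_i$ the quantity $\kappa$ is affordable, so
$v_i(z_0)\ge v_i(d_i(p))\ge v_i(\kappa)-p$. Letting $p\downarrow0$ shows that
$z_0$ is a maximizer at price $0$. Since $d_i(0)$ is the smallest one,
$z_0=d_i(0)$.

(b) We have $pd\le B_i$ because $d$ is affordable, and $pd\le v_i(d)$ because
$0\in A$. So $pd\le\bv_i(d)$. If $v_i(d)\ge B_i$, then
$\bv_i(z)-pz\le B_i=\bv_i(d)$. Now let $v_i(d)<B_i$. If $pz\le B_i$, then
$\bv_i(z)-pz\le v_i(z)-pz\le v_i(d)-pd=\bv_i(d)-pd$. If $pz>B_i$, then
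$\bv_i(z)-pz<0\le\bv_i(d)-pd$.
\end{proof}

\end{document}
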